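\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}\ }{\hfill$\Box$\medskip\par}

\begin{document}
\title{Adiabatic Limits and Local Geometry of Foliations:\\
a Short Proof of Kordyukov's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kordyukov's asymptotic formula for the number of
eigenvalues of the Hodge Laplacian in the adiabatic limit of a Riemannian
foliation. Seen from almost any point, the stretched manifold converges to the
product of a leaf with a Euclidean space. The spectral function converges with
it, and the formula follows by dominated convergence. No heat kernel,
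pseudodifferential calculus or foliation algebra is used.
\end{abstract}

\section*{Introduction}

Consider a smooth foliation $\cF$ of dimension $p$ and codimension $q$ on a closed
manifold $M$ of dimension $n=p+q$, with a bundle-like metric $g_M$. Put $F=T\cF$
and $H=F^\perp$, split the metric accordingly as $g_M=g_F+g_H$, and set
\[
g_h=g_F+h^{-2}g_H,\qquad 0<h\le 1 .
\]
Let $\Delta_h$ be the Hodge Laplacian of $g_h$ on forms of all degrees, and let
$N_h(\lambda)$ count its eigenvalues in $(-\infty,\lambda]$ with multiplicity.

The limit of $h^qN_h$ is expressed through leafwise data. Let $d_F$ be the part of
$d$ that raises the first degree in $\Lambda T^*M=\Lambda F^*\otimes\Lambda H^*$
by one, let $\delta_F$ be its $g_M$-adjoint, and put
$\Delta_F=d_F\delta_F+\delta_Fd_F$. This operator restricts to the leaf $L_x$
through $x$ and lifts to an essentially self-adjoint operator $\Delta_x$ on the
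holonomy covering $\tilde L_x$ (see Lemma~\ref{tang}). Let $e_\cF(\tau,x)$ be the
pointwise trace of the kernel of $1_{(-\infty,\tau]}(\Delta_x)$ at a diagonal point
over $x$. With $dx$ the volume element of $g_M$, put
\[
N_\cF(\tau)=\int_M e_\cF(\tau,x)\,dx .
\]
Our purpose is to prove the main theorem of \cite{K99}.

\begin{theorem}[Kordyukov]\label{main}
For every $\lambda\in\R$,
\begin{equation}\label{weyl}
N_h(\lambda)=h^{-q}\,\frac{(4\pi)^{-q/2}}{\Gamma(q/2+1)}
\int_{-\infty}^{\lambda}(\lambda-\tau)^{q/2}\,dN_\cF(\tau)+o(h^{-q}),
\qquad h\to0 .
\end{equation}
\end{theorem}

If $q=0$ then $N_h=N_\cF$, and if $\lambda<0$ then $N_h(\lambda)$ and the integral
vanish. We therefore assume $q\ge1$ and $\lambda\ge0$.

Adiabatic limits of this kind go back to Witten \cite{W}. The proof of
(\ref{weyl}) in \cite{K99} works in a two-parameter scale of Sobolev spaces. It
establishes a G{\aa}rding inequality and semigroup estimates that are uniform in
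$h$, and uses Duhamel's formula to replace $\Delta_h$ by $\Delta_F+h^2\Delta_H$,
where $\Delta_H$ is the transverse Laplacian. The heat trace asymptotics of that
operator are then taken from a separate semiclassical theory \cite{K02}. The later
surveys \cite{KY,K10} describe the same route, and we know of no other proof for
general Riemannian foliations.

The proof below uses none of these steps. It rests on one observation: for almost
every $x$, the pointed manifolds $(M,g_h,x)$ converge smoothly to
$L_x\times\R^q$. The Laplacian of this product has no eigenvalues, so we can pass to
the limit directly in the spectral projections. We never need to expand $\Delta_h$
in powers of $h$.

The ingredients have precedents. That local convergence of spaces governs
normalized eigenvalue counts is familiar from towers of coverings \cite{Do} and from
Benjamini--Schramm convergence \cite{7,ABL}. Kordyukov himself points out the analogy
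with towers, and the linear model near a leaf, in \cite{K99}. Closest in method are
the proofs of Weyl's law on metric measure spaces in \cite{AHT,ZZ}, which blow up at
almost every point and use convergence of heat kernels. Rescaling the base variables
is customary for fibrations \cite{BC}. Rescaling together with the extremal
description of a reproducing kernel is used for Bergman kernels in \cite{Be}. Our
contribution is to show that these local ideas suffice for Theorem~\ref{main}.

Section~\ref{spec} shows that spectral functions are continuous under pointed
convergence. Section~\ref{geom} finds the pointed limits of $(M,g_h)$. The two are
combined in Section~\ref{point} into a pointwise asymptotic formula, which is
integrated in Section~\ref{leaf} to give Theorem~\ref{main}. Section~\ref{rem}
contains complements.

\section{Spectral functions on complete manifolds}\label{spec}

We use three textbook facts.

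\begin{enumerate}
\item[(A)] The Hodge Laplacian $\Delta_X$ of a complete Riemannian manifold $X$ is
essentially self-adjoint on the space $\Omega_c(X)$ of smooth complex forms with
compact support \cite{Ch}. In particular, $(\Delta_X-\zeta)\Omega_c(X)$ is dense in
$L^2$ for $\zeta\notin\R$.

\item[(B)] (Interior elliptic estimate and Sobolev embedding \cite[Ch.~4, 5]{T}.)
Let $B\subset\R^n$ be a Euclidean ball carrying a Riemannian metric with Hodge
Laplacian $\Delta$, and let $B'$ be the concentric ball of half the radius. A form
$w$ with $\Delta^kw\in L^2(B)$ for all $k\ge 0$ is smooth, and
\[
\|w\|_{C^1(B')}\le C\sum_{k=0}^n\|\Delta^kw\|_{L^2(B)} .
\]
The constant depends only on $n$, the radius, and bounds for the metric matrix, its
inverse and finitely many of its derivatives.

\item[(C)] (Continuity theorem for Stieltjes transforms
\cite[Theorem~2.4.4]{AGZ}.) Let $\mu_h,\mu$ be finite positive measures on $\R$.
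Suppose that $\mu_h(\R)\to\mu(\R)$ and
$\int(\tau-\zeta)^{-1}d\mu_h(\tau)\to\int(\tau-\zeta)^{-1}d\mu(\tau)$ for all
$\zeta\notin\R$. Then $\mu_h((-\infty,\lambda])\to\mu((-\infty,\lambda])$ whenever
$\mu(\{\lambda\})=0$.
\end{enumerate}

Let $X$ be complete, of dimension $n$. Put
$E_X(\lambda)=1_{(-\infty,\lambda]}(\Delta_X)$, and let $V$ be the range of this
projection. Every $w\in V$ satisfies $\|\Delta_X^kw\|\le\lambda^k\|w\|$. Hence, in
any coordinate ball as in (B),
\begin{equation}\label{C1}
\|w\|_{C^1(B')}\le C(1+\lambda)^n\|w\|,\qquad w\in V .
\end{equation}
The \emph{spectral function} of $X$ is the pointwise trace of the kernel of
$E_X(\lambda)$ on the diagonal:
\[
e_X(\lambda,x)=\sum_j|w_j(x)|^2,\qquad (w_j)\ \text{an orthonormal basis of } V .
\]
In coordinates $t$, write $w=\sum_Iw_I\,dt^I$. By Parseval's identity,
$\sum_j|w_{j,I}(x)|^2$ is the squared norm of the functional $w\mapsto w_I(x)$ on
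$V$. Therefore
\begin{equation}\label{extr}
e_X(\lambda,x)=\kappa\sum_I m_I^2,\qquad
m_I=\sup\{|w_I(x)|:\ w\in V,\ \|w\|\le1\},
\end{equation}
where $\kappa$ lies between the extreme eigenvalues of the Gram matrix
$\langle dt^I,dt^J\rangle_x$. We write $e_h$ for the spectral function of $(M,g_h)$.

\medskip\noindent\textbf{Definition.}
Let $(X,g_0)$ be a complete Riemannian $n$-manifold and let $o\in X$. We write
$(M,g_h,x)\to(X,g_0,o)$ if there are smooth maps $\phi_h:X\to M$ with $\phi_h(o)=x$
and the following property. On each relatively compact open subset of $X$, the map
$\phi_h$ is an embedding for small $h$, and $\phi_h^*g_h\to g_0$ uniformly with all
derivatives.

\begin{proposition}\label{cont}
If $(M,g_h,x)\to(X,g_0,o)$ and $\lambda$ is not an $L^2$-eigenvalue of $\Delta_X$,
then $e_h(\lambda,x)\to e_X(\lambda,o)$.
\end{proposition}

\begin{proof}
An index $h>0$ refers to $(M,g_h)$ and the index $0$ refers to $X$. Thus $E_h$ is the
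spectral projection for $(-\infty,\lambda]$, and $V_h$ is its range. For small $h$ we
regard any given $u,v\in\Omega_c(X)$ as forms on $M$ by means of $\phi_h$. Convergence
of the metrics gives
\begin{equation}\label{loc}
(u,v)_h\to(u,v)_0,\qquad \|\Delta_hv-\Delta_0v\|_h\to0 .
\end{equation}

\emph{Step 1: $\|E_hu\|_h\to\|E_0u\|_0$ for every $u\in\Omega_c(X)$.}
This is the usual argument for strong resolvent convergence
\cite[Section~VIII.7]{RS}. Fix $\zeta\notin\R$ and $\varepsilon>0$. By (A) there is
$v\in\Omega_c(X)$ such that $\|u-(\Delta_h-\zeta)v\|_h<\varepsilon$ for $h=0$. By
(\ref{loc}), the same holds for small $h>0$. So, for all small $h\ge0$,
\[
\bigl|((\Delta_h-\zeta)^{-1}u,u)_h-(v,u)_h\bigr|
\le\varepsilon\,\|u\|_h/|\mathrm{Im}\,\zeta| .
\]
Since $(v,u)_h\to(v,u)_0$ and $\varepsilon$ is arbitrary,
$((\Delta_h-\zeta)^{-1}u,u)_h\to((\Delta_0-\zeta)^{-1}u,u)_0$. These are the
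Stieltjes transforms of the spectral measures of $u$. The total masses $\|u\|_h^2$
converge too, and the limit measure has no atom at $\lambda$. The claim follows from
(C).

\emph{Step 2: let $u$ approximate a delta function.}
Take coordinates $t$ centred at $o$ in which $g_0(o)$ is the identity matrix. Through
$\phi_h$ they are also coordinates near $x$, and (\ref{C1}) holds on a fixed ball with
one constant for all small $h\ge0$. Fix $I$ and let $u=\rho\,dt^I$, where $\rho\ge0$
is smooth, supported in $|t|<\varepsilon$, and $\int\rho\,dt=1$. Then
\[
(w,u)_h=\sum_J\int w_J\,G_h^{JI}\rho\,dt,\qquad
G_h^{JI}=\langle dt^J,dt^I\rangle_{g_h}\sqrt{\det g_h}.
\]
Here $G_h^{JI}(t)=\delta^{JI}+O(|t|)+o(1)$ as $h\to0$. For $w$ in the unit ball of
$V_h$, (\ref{C1}) bounds the coefficients $w_J$ and their first derivatives. Hence,
uniformly for such $w$,
\[
|(w,u)_h-w_I(0)|\le C\varepsilon+o(1),
\]
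where $C$ is independent of $\varepsilon$ and $h$, and the term $o(1)$ is absent for
$h=0$. The suprema of $|(w,u)_h|$ and $|w_I(0)|$ over this unit ball are $\|E_hu\|_h$
and the number $m_I=m_I(h)$ in (\ref{extr}). Step~1 now gives
\[
\limsup_{h\to0}|m_I(h)-m_I(0)|\le2C\varepsilon .
\]
Thus $m_I(h)\to m_I(0)$. In (\ref{extr}) the factor $\kappa$ equals $1$ for $h=0$ and
tends to $1$ as $h\to0$, which proves the proposition.
\end{proof}

\section{Pointed limits of Riemannian foliations}\label{geom}

Let $(s,y)\in\R^p\times\R^q$ be a foliated chart, with plaques $y=\mathrm{const}$.
Write $a[\xi]=\sum a_{ij}\xi^i\xi^j$ for the quadratic form of a matrix $a$. Then
\[
g_F=a(s,y)[\,ds+b(s,y)\,dy\,],\qquad g_H=c(y)[dy],
\]
where $a,b,c$ are smooth matrices and $a,c$ are positive definite. To say that $g_M$
is bundle-like is to say that $c$ does not depend on $s$. The holonomy maps are then
local isometries of the transverse metrics $c(y)[dy]$. The substitution $y=y_0+hz$
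gives
\begin{equation}\label{resc}
g_h=a(s,y_0+hz)[\,ds+h\,b(s,y_0+hz)\,dz\,]+c(y_0+hz)[dz].
\end{equation}
\emph{The right-hand side is smooth in $(s,z,y_0,h)$ and positive definite, up to and
including $h=0$.}

The next lemma is a familiar measure-theoretic counterpart of the theorem of
\cite{EMT}. We include its proof.

\begin{lemma}\label{hol}
For almost every $x\in M$, the leaf $L_x$ has trivial holonomy.
\end{lemma}

\begin{proof}
Fix a finite regular foliated atlas and one of its charts. The closed chains of charts
based at this chart define countably many local diffeomorphisms $\gamma$ of $\R^q$.
The holonomy of any leafwise loop at $x=(s,y)$ is the germ at $y$ of one of them, and
$\gamma(y)=y$. Consider
\[
Z_\gamma=\{y:\ \gamma(y)=y,\ d\gamma(y)\ne \mathrm{Id}\}.
\]
Near each of its points, $Z_\gamma$ lies in a smooth hypersurface, because some
component of $\gamma(y)-y$ has nonzero differential there. So $\bigcup_\gamma Z_\gamma$
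is a null set. For $y$ outside it, every holonomy germ at $x$ has differential
$\mathrm{Id}$. A local isometry that fixes a point and has differential $\mathrm{Id}$
there is the identity nearby, since it commutes with the exponential map.
\end{proof}

We give each leaf $L$ its manifold topology and the induced metric $g_L$, which is
complete because $M$ is compact.

\begin{lemma}\label{limit}
If $L=L_x$ has trivial holonomy, then
\[
(M,g_h,x)\to(L\times\R^q,\ g_L+|dz|^2,\ (x,0)).
\]
\end{lemma}

\begin{proof}
Transport an orthonormal basis of $H_x$ along $L$ by the differentials of the holonomy
maps. The result does not depend on the path. It is a frame $\nu_1,\dots,\nu_q$ of
$H|_L$ whose components $dy^\alpha(\nu_\beta)$ are constant on each plaque. It is
orthonormal because $c$ does not depend on $s$. Using the exponential map of $g_M$,
define maps $L\times\R^q\to M$ by
\[
\Phi(l,z)=\exp_l\Bigl(\sum_\alpha z^\alpha\nu_\alpha(l)\Bigr),\qquad
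\phi_h(l,z)=\Phi(l,hz).
\]

The map $\Phi$ is a local diffeomorphism near $L\times\{0\}$. For compact $K\subset L$
it is injective on $K\times\{|z|<\delta\}$ when $\delta$ is small. Otherwise there
would be pairs of distinct points with equal images and with $z\to0$. Along a
subsequence both points would tend to the same point of $K\times\{0\}$, since
$\Phi(l,0)=l$. This contradicts local injectivity. So $\phi_h$ embeds any given
relatively compact open set once $h$ is small.

Convergence of the metrics can be checked over one plaque of $L$ at a time. After an
affine change of $y$, the plaque is $\{y=0\}$ and $dy^\alpha(\nu_\beta)=\delta^\alpha_\beta$
on it, so that $c(0)=\mathrm{Id}$. In this chart $\Phi=(S,Y)$, where
\[
S(s,0)=s,\qquad Y(s,0)=0,\qquad \partial_zY(s,0)=\mathrm{Id}.
\]
In the rescaled coordinates $(s,y/h)$ on $M$, the map $\phi_h$ is therefore
\[
(s,z)\mapsto\bigl(S(s,hz),\,h^{-1}Y(s,hz)\bigr)
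=\Bigl(S(s,hz),\int_0^1\partial_zY(s,\theta hz)\,z\,d\theta\Bigr).
\]
This is smooth up to $h=0$, where it is the identity. Hence $\phi_h^*g_h$ converges,
with all derivatives on compact sets, to the value of (\ref{resc}) at $h=0$, $y_0=0$.
That value is $a(s,0)[ds]+|dz|^2=g_L+|dz|^2$.
\end{proof}

\section{Asymptotic formula for the spectral function}\label{point}

\begin{theorem}\label{local}
{\rm(i)} There is a constant $C$ such that $e_h(\lambda,x)\le C(1+\lambda)^{2n}$ for
all $x\in M$, $0<h\le1$ and $\lambda\ge0$.

{\rm(ii)} If $L=L_x$ has trivial holonomy, then for every $\lambda$
\[
\lim_{h\to0}e_h(\lambda,x)=\frac{2^q}{(2\pi)^{q}}\int_{\R^q}e_L(\lambda-|\eta|^2,x)\,d\eta .
\]
\end{theorem}

\begin{proof}
(i) Cover $M$ by finitely many compact sets, each inside a foliated chart. Choose
$r>0$ so that the closed Euclidean $r$-neighbourhood of each set stays inside its
chart. Let $x=(s_0,y_0)$ belong to one of these sets, and put $y=y_0+hz$. Then
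$|s-s_0|^2+|z|^2<r^2$ is a coordinate ball about $x$ for every $h\le1$. By
(\ref{resc}) and compactness, the matrix of $g_h$ on this ball, its inverse and each
of its derivatives are bounded independently of $x$ and $h$. Now apply (\ref{C1}) and
(\ref{extr}).

(ii) Let $X=L\times\R^q$. A form on $X$ is a sum $\sum_J\omega_J\wedge dz^J$ of $2^q$
terms, where each $\omega_J$ is a form on $L$ depending on $z$. The operator
$\Delta_X$ acts on each $\omega_J$ as $\Delta_L-\sum_\alpha\partial_{z^\alpha}^2$. The
Fourier transform in $z$ turns it into $2^q$ copies of the family
$\Delta_L+|\eta|^2$, $\eta\in\R^q$.

Suppose that $\Delta_Xw=\lambda w$ with $w\in L^2$. For almost every $\eta$, either
$\hat w(\eta)=0$ or $\lambda-|\eta|^2$ is an eigenvalue of $\Delta_L$. There are at
most countably many such eigenvalues, and countably many spheres form a null set in
$\R^q$. Thus $w=0$, and $\Delta_X$ has no eigenvalues. By Lemma~\ref{limit} and
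Proposition~\ref{cont}, $e_h(\lambda,x)\to e_X(\lambda,(x,0))$.

Finally, on each of the $2^q$ components, $E_X(\lambda)$ has the kernel
\[
(2\pi)^{-q}\int_{|\eta|^2\le\lambda}e^{i\langle z-z',\eta\rangle}
E_L(\lambda-|\eta|^2)(l,l')\,d\eta .
\]
Taking the trace at $l=l'=x$, $z=z'=0$ gives the formula.
\end{proof}

\section{Leafwise spectral data and proof of Theorem~\ref{main}}\label{leaf}

It remains to match $e_L$ with the function $e_\cF$ of the Introduction, and to
integrate.

\begin{lemma}\label{tang}
In a suitable orthonormal frame of $\Lambda H^*$ over $\tilde L_x$, the operator
$\Delta_x$ is the direct sum of $2^q$ copies of the Hodge Laplacian of $\tilde L_x$.
In particular, $e_\cF(\tau,x)=2^qe_{L_x}(\tau,x)$ if $L_x$ has trivial holonomy.
\end{lemma}

\begin{proof}
In a foliated chart, write a form as $\sum_J\omega_J\wedge dy^J$, where the $\omega_J$
are sections of $\Lambda F^*$. Since $dy^J$ is closed, $d_F$ acts on each $\omega_J$ as
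the exterior derivative of the plaques. The volume element is
$\sqrt{\det a}\,\sqrt{\det c}\;ds\,dy$, and both $\det c$ and
$\langle dy^J,dy^K\rangle$ are constant on plaques. So $\delta_F$ acts on each
$\omega_J$ as the codifferential of the plaques, and $\Delta_F$ acts as their Hodge
Laplacian.

The orthonormal frame $(\nu_\alpha)$ from the proof of Lemma~\ref{limit} always exists
on $\tilde L_x$. On each plaque its dual frame consists of constant linear
combinations of the $dy^\alpha$. The exterior products of this dual frame give the
required frame of $\Lambda H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The volume element of $g_h$ is $h^{-q}dx$, so
\[
h^qN_h(\lambda)=\int_Me_h(\lambda,x)\,dx .
\]
By Theorem~\ref{local} and Lemmas~\ref{hol} and~\ref{tang}, the integrand is uniformly
bounded and tends almost everywhere to
$(2\pi)^{-q}\int e_\cF(\lambda-|\eta|^2,x)\,d\eta$. Dominated convergence and
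Tonelli's theorem give
\begin{align*}
\lim_{h\to0}h^qN_h(\lambda)
&=(2\pi)^{-q}\int_{\R^q}N_\cF(\lambda-|\eta|^2)\,d\eta\\
&=(2\pi)^{-q}\int_{-\infty}^{\lambda}
\mathrm{vol}\{\eta\in\R^q:|\eta|^2\le\lambda-\tau\}\,dN_\cF(\tau).
\end{align*}
The ball has volume $\pi^{q/2}(\lambda-\tau)^{q/2}/\Gamma(q/2+1)$, and (\ref{weyl})
follows.
\end{proof}

\noindent\textbf{Remark.}
The statement of Theorem~\ref{main} presupposes that $e_\cF$ is measurable and that
$N_\cF$ is finite. Both facts can also be read off from Theorem~\ref{local}. For $x$
outside a fixed null set, $\Psi(\lambda,x)=\lim_h e_h(\lambda,x)$ is a constant
multiple of $\int(\lambda-\tau)_+^{q/2}d_\tau e_\cF(\tau,x)$. So $\Psi$ is measurable
in $x$ and continuous in $\lambda$. The integral
$\int_{\R^q}\Psi(\lambda-|\eta|^2,x)\,d\eta$ is a constant multiple of
$\int(\lambda-\tau)_+^{q}d_\tau e_\cF(\tau,x)$, whose $q$-th right derivative in
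$\lambda$ is $q!\,e_\cF(\lambda,x)$. Hence $e_\cF$ is jointly measurable. The monotone
function $N_\cF$ is finite because $\int N_\cF(\lambda-|\eta|^2)\,d\eta$ is finite for
every $\lambda$, by part (i).

\section{Some remarks on the formula and its proof}\label{rem}

\noindent(1) \emph{Forms of a fixed degree.} Every step respects the degree of forms.
So (\ref{weyl}) also holds with $N_h$ and $N_\cF$ both restricted to $k$-forms.

\medskip\noindent(2) \emph{Traces.} Let $N_0(\lambda)=\lim h^qN_h(\lambda)$.
Convergence of the distribution functions gives
\begin{equation}\label{trace}
\mathrm{tr}\,f(\Delta_h)=h^{-q}\int f\,dN_0+o(h^{-q})
\end{equation}
for $f\in C_c(\R)$. For Schwartz functions $f$, the same follows by integrating by
parts and using Theorem~\ref{local}(i).

This is the remainder stated in \cite{KY,K10}. The 1995 preprint of \cite{K99} states
$O(h^{1-q})$ for all $f\in C_c(\R)$, which is too strong. Indeed, $dN_h$ is atomic,
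while $dN_0$ has no atoms. On a bounded open interval $I$ of positive
$dN_0$-measure, the total variation of $h^{-1}(h^q\,dN_h-dN_0)$ therefore tends to
infinity. By the uniform boundedness principle, the stronger estimate fails for some
$f\in C_0(I)$.

\medskip\noindent(3) \emph{Arbitrary foliations.} Let $\cF$ and $g_M$ be arbitrary, so
that $c$ may depend on $s$. Theorem~\ref{local}(i) is unaffected. The proof of
Lemma~\ref{hol}, without its last sentence, shows that for almost every $x$ the leaf
$L=L_x$ has trivial linear holonomy. For such $x$ the frame $(\nu_\alpha)$ still
exists, though it need not be orthonormal. The proof of Lemma~\ref{limit} then gives
the pointed limit
\[
X_x=\Bigl(L\times\R^q,\ g_L+\sum_{\alpha,\beta}
g_M(\nu_\alpha,\nu_\beta)\,dz^\alpha dz^\beta\Bigr).
\]
This manifold is complete: the projection to $L$ does not increase distances, and over
a compact subset of $L$ the metric is comparable to the product metric.
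Proposition~\ref{cont} applies to all but countably many $\lambda$, so the measures
$d_\lambda e_h(\lambda,x)$ converge vaguely. By dominated convergence,
\[
\lim_{h\to0}h^q\,\mathrm{tr}\,f(\Delta_h)
=\int_M\int_\R f(\lambda)\,d_\lambda e_{X_x}(\lambda,(x,0))\,dx,
\qquad f\in C_c(\R).
\]
Thus the limit exists for every smooth foliation of a closed manifold. The bundle-like
condition makes $X_x$ a Riemannian product, and this is why (\ref{weyl}) involves only
the leaves. We make no claim about the noncommutative Weyl formula conjectured for
general foliations in \cite{K10}.

\end{document}
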